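\documentclass{article}
\usepackage[a4paper, margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}

\newcommand{\chis}{\chi_{\rm sub}}
\newcommand{\wcol}{{\rm wcol}}
\newcommand{\load}{{\rm load}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\diam}{{\rm diam}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}

\title{Subcolouring pseudo-disk graphs and powers of minor-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{subcolouring} of a graph is a vertex colouring in which each colour class induces a disjoint union of cliques. It was known that $O(\log^3 n)$ colours suffice to subcolour an $n$-vertex disk graph, and that $\Omega(\log n)$ may be needed. We close this gap by proving that $O(\log n)$ colours suffice, even for intersection graphs of pseudo-disks, and of fat convex sets in any fixed dimension. We prove the same bound for every power of an $n$-vertex $K_t$-minor-free graph, with a constant that is polynomial in $t$ and independent of the exponent. The order $\log n$ is already attained by powers of trees.
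\end{abstract}

\section{Introduction}

The \emph{subchromatic number} $\chis(G)$ of a graph $G$ is the least number of parts in a partition of $V(G)$ such that each part induces a disjoint union of cliques. This parameter, studied by Albertson, Jamison, Hedetniemi and Locke \cite{AJHL}, can be small on very dense graphs. It is convenient to describe it through \emph{clusterings}, that is, partitions of $V(G)$ into cliques. The \emph{quotient} of a clustering is the graph obtained by contracting each of these cliques to a vertex, and $\chis(G)$ is the least chromatic number of a quotient.

A \emph{disk graph} is the intersection graph of a family of disks in the plane. Disk graphs include all planar graphs, whose subchromatic number is bounded, and all interval graphs, whose largest subchromatic number on $n$ vertices has order $\log n$ (see Broersma, Fomin, Ne\v{s}et\v{r}il and Woeginger \cite{BFNW}). To our knowledge, the best upper bound for disk graphs is the following.

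\begin{theorem}[Marin and Watrigant \cite{MW}]\label{thm:MW}
Every disk graph $G$ on $n$ vertices satisfies $\chis(G)=O(\log^3 n)$.
\end{theorem}

One aim of this paper is to determine the correct order of growth. We do this for two classes that are much larger than the class of disk graphs.

Our other aim concerns graph powers. Two distinct vertices of $G$ are adjacent in the power $G^d$ when $\dist_G(u,v)\le d$. The known bounds on $\chis(G^d)$ come from vertex orderings. The \emph{weak $r$-colouring number} $\wcol_r(G)$ is the least $k$ for which $V(G)$ can be ordered so that, for every vertex $v$, at most $k$ vertices occur as the minimum of a path of length at most $r$ starting at $v$.

\begin{theorem}[Ne\v{s}et\v{r}il, Ossona de Mendez, Pilipczuk and Zhu \cite{NOPZ}]\label{thm:NOPZ}
For every graph $G$ and every $d\ge1$, the graph $G^d$ has a clustering with a $(\wcol_{2d}(G)-1)$-degenerate quotient. In particular, $\chis(G^d)\le \wcol_{2d}(G)$.
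\end{theorem}

With the estimates of \cite{HOQRS}, this gives $\chis(G^d)=O(d^3)$ for planar graphs and $\chis(G^d)=O_t(d^{t-1})$ for $K_t$-minor-free graphs. The authors of \cite{NOPZ} proposed finding tight bounds for the powers of concrete sparse classes. Cort\'es, Kumar, Moore, Ossona de Mendez and Quiroz \cite{CKMOQ} refined Theorem~\ref{thm:NOPZ}, and showed for instance that 43 colours suffice for squares of planar graphs. Their general bounds are also polynomial in $d$, and so they say nothing once $d$ exceeds a small power of the number of vertices.

\subsection{Our results}

We begin with fat objects. For $\varphi>0$, a compact convex set $D\subseteq\mathbb{R}^m$ of positive diameter is \emph{$\varphi$-fat} if it contains a ball of radius $\varphi\cdot\diam(D)$. Throughout the paper we assume $n\ge2$.

\begin{theorem}\label{thm:fat}
Let $G$ be the intersection graph of $n$ convex $\varphi$-fat sets in $\mathbb{R}^m$. Then $\chis(G)=O_{m,\varphi}(\log n)$.
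\end{theorem}

The proof is short, but it depends on volume. Our main results concern two settings in which this tool is not available. A \emph{family of pseudo-disks} is a finite family of closed regions of the plane, bounded by Jordan curves in general position, such that any two of the curves are disjoint or meet in exactly two points, at which they cross.

\begin{theorem}\label{thm:pseudo}
Let $G$ be the intersection graph of $n$ pseudo-disks. Then $G$ has a clustering with an $O(\log n)$-degenerate quotient. In particular, $\chis(G)=O(\log n)$.
\end{theorem}

\begin{theorem}\label{thm:power}
For every $t\ge3$ there is $c_t=O(t^6\log^4t)$ such that the following holds. If $G$ is a $K_t$-minor-free graph on $n$ vertices and $d\ge 1$, then $G^d$ has a clustering whose quotient has degeneracy at most $c_t\log n-1$. In particular, $\chis(G^d)\le c_t\log n$.
\end{theorem}

For planar graphs, Theorem~\ref{thm:power} improves on the bound $O(d^3)$ as soon as $d$ grows faster than $(\log n)^{1/3}$.

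In all three theorems the dependence on $n$ is best possible. To see this we use a well-known example (see \cite{AJHL,BFNW}). Let $H_1=K_1$, and let $H_{k+1}$ consist of two disjoint copies of $H_k$ and a universal vertex. Then $\chis(H_k)\ge k$. Indeed, by induction, a subcolouring of $H_{k+1}$ with $k$ colours would use the colour of the universal vertex in both copies of $H_k$, giving a monochromatic induced path on three vertices. For $1\le j<2^k$, let $\rho_j+1$ be the largest power of 2 that divides $j$. Then $H_k$ is the intersection graph of the intervals $[j-\rho_j,j+\rho_j]$, and so it is a disk graph on $2^k-1$ vertices. Now take a path with vertices $1,\dots,2^k-1$, and attach to each vertex $j$ a path of length $2^{k-1}-\rho_j$, whose other end we call $z_j$. The resulting tree $T$ has at most $4^k$ vertices, and for $i\ne j$ we have
$$\dist_T(z_i,z_j)=2^k+|i-j|-\rho_i-\rho_j.$$
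Hence for $d=2^k$ the vertices $z_j$ induce $H_k$ in $T^d$, and $\chis(T^d)\ge k$. We obtain the following.

\begin{corollary}
The largest subchromatic number of an $n$-vertex graph is $\Theta(\log n)$ in each of the following classes: disk graphs, pseudo-disk graphs, intersection graphs of balls in a fixed dimension, and powers of $K_t$-minor-free graphs for a fixed $t\ge3$.
\end{corollary}

Our clusterings also yield proper colourings of the \emph{exact-distance graph} $G^{[\sharp d]}$, whose edges are the pairs of vertices at distance exactly $d$ in $G$. For odd $d$, Van den Heuvel, Kierstead and Quiroz \cite{HKQ} proved that $\chi(G^{[\sharp d]})\le\wcol_{2d-1}(G)$, and Bousquet, Esperet, Harutyunyan and de Joannis de Verclos \cite{BEHJ} showed that no constant bound holds for all planar graphs and all odd $d$. Naserasr, Ossona de Mendez, Quiroz, \v{S}\'amal and Yu \cite{NOQSY} extended the former result to \emph{signed graphs} $\hat G$, in which every edge has a sign and the sign of a path is the product of those of its edges. They colour the graph $\hat G^{[-d]}$, whose edges are the pairs at distance $d$ all of whose shortest paths are negative. We give a bound that does not depend on $d$.

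\begin{theorem}\label{thm:exact}
Let $\hat G$ be a signed graph whose underlying graph $G$ is $K_t$-minor-free and has $n$ vertices. Then $\chi(\hat G^{[-d]})\le 2c_t\log n$ for every $d\ge1$. In particular, $\chi(G^{[\sharp d]})\le 2c_t\log n$ for every odd $d$.
\end{theorem}

As in \cite{HKQ,NOPZ,NOQSY}, we group balls according to their minimum in an ordering. What is new is the ordering. We show that the points can be ordered so that the balls, or pseudo-disks, containing any one point have only $O(\log n)$ different minima. The closest work we know on such orderings is that of Zhou, Cao and Zhang \cite{ZCZ}, who count the first points of disks in randomly sampled orderings in order to analyse an online hitting set algorithm. For colouring, we need a single ordering that is good at every point.

Section~\ref{sec:fat} contains the proof of Theorem~\ref{thm:fat}. In Section~\ref{sec:cluster} we reduce Theorems~\ref{thm:pseudo}, \ref{thm:power} and~\ref{thm:exact} to the existence of the ordering, which is constructed in Section~\ref{sec:order}. Section~\ref{sec:remarks} gives two classes to which the results do not extend.

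We use the following conventions. Families of sets are finite, and may contain several copies of a set. A set of points \emph{pierces} a family if it meets each of its members. For a function $w\colon X\to\mathbb{R}$ and $D\subseteq X$, we write $w(D)=\sum_{x\in D}w(x)$. A \emph{ball} of a graph $G$ is a set $N_G^r[v]=\{x\mid\dist_G(v,x)\le r\}$, where $r\ge0$ is an integer. The empty graph counts as connected.

\section{Fat convex sets in fixed dimension}\label{sec:fat}

Here we prove Theorem~\ref{thm:fat}. We use the shifted grids of Chan \cite{Chan} and a balanced choice of cube, a combination that Chan and Huang \cite{CH} used to construct spanners.

Let $N=2m+1$, and scale the sets so that all diameters are less than $1/N$. For $j\in\{0,\dots,N-1\}$ and an integer $\ell\ge0$, a \emph{$j$-cube of level $\ell$} is a set
$$(j/N,\dots,j/N)+2^{-\ell}\bigl(z+[0,1)^m\bigr),\qquad z\in\mathbb{Z}^m.$$
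For fixed $j$, any two $j$-cubes are disjoint or nested.

Let $D$ be one of the sets, and choose $\ell\ge0$ with $2^{-\ell-1}\le N\diam(D)<2^{-\ell}$. The $j$-cubes of level $\ell$ are bounded by the hyperplanes $x_i=(2^\ell j+zN)\,2^{-\ell}/N$, with $z\in\mathbb{Z}$. Since $N$ is odd, different pairs $(j,z)$ give different integers $2^\ell j+zN$. Thus, for each coordinate $i$, the set $D$ meets such a hyperplane for at most one $j$. As $N>m$, there is some $j$ for which $D$ lies in a $j$-cube $Q(D)$ of level $\ell$. The side of this cube is at most $2N\diam(D)$. We put $D$ in class $j$. Different classes will receive disjoint sets of colours, so from now on we consider one class, and all cubes are $j$-cubes.

For a cube $Q$, let $\F_Q$ consist of the sets $D$ of the class with $Q\subseteq Q(D)$ and $D\cap Q\ne\varnothing$.

\begin{claim}\label{claim:pierce}
The family $\F_Q$ can be pierced by at most $c=((2N+2)m/\varphi+1)^m$ points.
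\end{claim}

\begin{proof}
Let $2Na$ be the side of $Q$, so that $\diam(D)\ge a$ for all $D\in\F_Q$. Shrink $D$ towards a point of $D\cap Q$ until its diameter is $a$. By convexity the resulting set lies in $D$. It also lies in the closed cube of side $(2N+2)a$ concentric with $Q$. It contains a ball of radius $\varphi a$, and hence a point of the lattice $(\varphi a/m)\mathbb{Z}^m$. The larger cube contains at most $c$ points of this lattice.
\end{proof}

We show by induction that any $h\ge1$ sets of the class can be subcoloured with at most $c(1+\log_2h)$ colours. We may assume that their intersection graph is connected, and so they all lie in one cube of level 0. Let $Q$ be a smallest cube such that more than $h/2$ of the sets satisfy $Q(D)\subseteq Q$. By Claim~\ref{claim:pierce}, those of the $h$ sets that belong to $\F_Q$ can be split into at most $c$ cliques, and we give each clique a colour of its own.

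For each remaining set $D$, either $Q(D)$ lies in one of the $2^m$ cubes of the next level inside $Q$, or $D$ is disjoint from $Q$. This divides the remaining sets into $2^m+1$ groups. Each group has at most $h/2$ members by the choice of $Q$, and sets in different groups are disjoint. By induction, a common set of at most $c\log_2h$ further colours suffices for all the groups. Over all classes we have used at most $Nc(1+\log_2n)$ colours, which proves Theorem~\ref{thm:fat}.

\section{Clusterings and the load of an ordering}\label{sec:cluster}

Theorems~\ref{thm:pseudo} and~\ref{thm:power} follow from a statement about set systems. Let $\F$ be a non-empty family of non-empty subsets of a finite set $X$. Given a total ordering $L$ of $X$, we write $\mu(D)$ for the minimum of $D\in\F$, and set
$$M[x]=\{\mu(D)\mid x\in D\in\F\},\qquad\qquad \load(\F,L)=\max_{x\in X}|M[x]|.$$
For each point $p$ that is the minimum of some member, let $\K_p=\{D\in\F\mid\mu(D)=p\}$. The families $\K_p$ form a clustering of the intersection graph of $\F$, and we denote its quotient by $\F/L$. Identifying $\K_p$ with $p$, two vertices $p,q$ of $\F/L$ are adjacent exactly when $p,q\in M[x]$ for some $x\in X$.

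Let $\delta\ge2$ be an integer. We call a graph \emph{$\delta$-sparse} if each of its minors $H$ satisfies $|E(H)|\le\delta|V(H)|$. Planar graphs are 3-sparse. By a theorem of Kostochka \cite{K} and Thomason \cite{T}, there is $\delta_t=O(t\sqrt{\log t})$ such that all $K_t$-minor-free graphs are $\delta_t$-sparse.

\begin{definition}\label{def:support}
The family $\F$ is \emph{$\delta$-supported} if both of the following hold.
\begin{itemize}
\item[(i)] For every $P\subseteq X$ there is a $\delta$-sparse graph with vertex set $P$ in which $D\cap P$ induces a connected subgraph for every $D\in\F$.
\item[(ii)] For every $\F'\subseteq\F$ there is a $\delta$-sparse graph with vertex set $\F'$ in which $\{D\in\F'\mid x\in D\}$ induces a connected subgraph for every $x\in X$.
\end{itemize}
These graphs are called \emph{supports} on $P$ and on $\F'$, respectively.
\end{definition}

In Section~\ref{sec:order} we will prove the following.

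\begin{theorem}\label{thm:order}
If $\F$ is $\delta$-supported and can be pierced by at most $n$ points, then there is an ordering $L$ of $X$ with $\load(\F,L)=O(\delta^5\log\delta\cdot\log n)$.
\end{theorem}

We first show that small load gives a sparse quotient. The proof uses the sampling method of Clarkson and Shor \cite{CS}.

\begin{theorem}\label{thm:quotient}
If $\F$ is $\delta$-supported and $\load(\F,L)=k$, then $\F/L$ is $26\delta k$-degenerate.
\end{theorem}

\begin{proof}
It suffices to show that every set $A$ of vertices of $\F/L$ spans at most $13\delta k|A|$ edges. At most $k|A|$ of these edges $pq$ satisfy $q\in M[p]$ or $p\in M[q]$. Let $E$ be the set of the other edges spanned by $A$, and for each $pq\in E$ fix a point $x_{pq}$ with $p,q\in M[x_{pq}]$.

Form $B\subseteq A$ by keeping each element independently with probability $\theta=1/(6k)$. Let
$$B'=\{p\in B\mid M[p]\cap B=\{p\}\},\qquad\qquad \F'=\bigcup_{p\in B'}\K_p,$$
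and take a support on $\F'$. For $p\in B'$, the members of $\F'$ that contain $p$ are precisely those of $\K_p$. So $\K_p$ is connected in the support. Contracting each $\K_p$ gives a graph $H$ on $B'$ with at most $\delta|B|$ edges.

Say that $pq\in E$ \emph{survives} if
$$B\cap\bigl(M[p]\cup M[q]\cup M[x_{pq}]\bigr)=\{p,q\}.$$
Suppose this happens. Since $q\notin M[p]$ and $p\notin M[q]$, we have $p,q\in B'$. The members of $\F'$ containing $x_{pq}$ all lie in $\K_p\cup\K_q$, include a member of each, and are connected in the support. Hence $pq$ is an edge of $H$.

Each edge of $E$ survives with probability at least $\theta^2(1-\theta)^{3k}\ge\theta^2/2$. Taking expectations, we get $|E|\theta^2/2\le\delta\theta|A|$. Thus $|E|\le12\delta k|A|$, and the result follows.
\end{proof}

\subsection{Pseudo-disks and balls}

We now deduce our main results from Theorems~\ref{thm:order} and~\ref{thm:quotient}. For pseudo-disks, the supports are provided by the following special case of a theorem on non-piercing regions.

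\begin{theorem}[Raman and Ray \cite{RR}]\label{thm:RR}
Let $\mathcal{D}$ be a family of pseudo-disks and $P$ a finite set of points in the plane. There is a planar graph on $P$ in which the points of each pseudo-disk induce a connected subgraph. There is also a planar graph on $\mathcal{D}$ in which, for each $x\in P$, the pseudo-disks containing $x$ induce a connected subgraph.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:pseudo}]
Let $X$ be a finite set that avoids the boundary curves, and has a point in each pseudo-disk and in each non-empty intersection of two of them. The traces of the pseudo-disks on $X$ form a family $\F$ with intersection graph $G$. This family can be pierced by at most $n$ points, and is 3-supported by Theorem~\ref{thm:RR}. Now apply Theorems~\ref{thm:order} and~\ref{thm:quotient}.
\end{proof}

For balls we contract Voronoi cells. This is a standard device; minors are built from balls in a related way by Bousquet et al.\ \cite{balls}.

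\begin{lemma}\label{lem:balls}
Let $t\ge3$. Every family of balls in a connected $K_t$-minor-free graph $G$ is $\delta_t$-supported.
\end{lemma}

\begin{proof}
Let $P\subseteq V(G)$ be non-empty. Assign each vertex of $G$ to its nearest vertex in $P$, breaking ties by a fixed ordering of $P$. If $x$ is assigned to $p$, then so is every vertex of a shortest $xp$-path. Thus the vertices assigned to $p$ induce a connected subgraph, and contracting these subgraphs gives a minor $H$ of $G$ with vertex set $P$.

Consider a ball $D=N_G^r[v]$ and a vertex $p\in D\cap P$. If a vertex $x$ on a shortest $vp$-path is assigned to $q$, then
$$\dist(v,q)\le\dist(v,x)+\dist(x,q)\le\dist(v,x)+\dist(x,p)\le r.$$
So this path gives a walk in $H[D\cap P]$ that ends at $p$ and starts at the vertex to which $v$ is assigned. The starting vertex does not depend on $p$, and hence $H[D\cap P]$ is connected. This proves (i).

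For (ii), let $\F'$ consist of the balls $N_G^{r_i}[v_i]$, and take an integer $R$ larger than every $r_i$. For each $i$, attach to $v_i$ a new path of length $R-r_i$, and call its other end $z_i$. The resulting graph $G^+$ is still $K_t$-minor-free. A vertex $x$ of $G$ lies in $N_G^{r_i}[v_i]$ if and only if $z_i\in N_{G^+}^R[x]$. Applying (i) to the balls of $G^+$, with $P$ the set of all the $z_i$, we obtain a support on $\F'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
We may assume that $G$ is connected. Let $G'$ be obtained from $G$ by subdividing every edge once, so that $G'$ is also $K_t$-minor-free. For $u\in V(G)$ let $D_u=N_{G'}^d[u]$, and let $\F$ be the family of these $n$ balls. We have $D_u\cap D_v\ne\varnothing$ if and only if $\dist_{G'}(u,v)\le2d$, so the intersection graph of $\F$ is $G^d$. By Lemma~\ref{lem:balls} and Theorems~\ref{thm:order} and~\ref{thm:quotient}, there is an ordering $L$ for which $\F/L$ has degeneracy $O(\delta_t^6\log\delta_t\cdot\log n)$. Finally, $\delta_t^6\log\delta_t=O(t^6\log^4t)$.
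\end{proof}

In the next proof we use, as in \cite{NOQSY}, that two paths of equal sign combine to give a positive walk.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
We keep the notation of the previous proof, and let $f$ be a proper colouring of $\F/L$ with at most $c_t\log n$ colours. Give signs to the edges of $G'$ so that the product over the two halves of each edge of $G$ is the sign of that edge. For each $u\in V(G)$, fix a shortest path $P_u$ of $G'$ from $u$ to $\mu(D_u)$. We colour $u$ with the pair formed by $f(\mu(D_u))$ and the sign of $P_u$.

Suppose that $u$ and $v$ have the same colour and $\dist_G(u,v)=d$. Then $D_u$ meets $D_v$, and since $f$ is proper we have $\mu(D_u)=\mu(D_v)$. So $P_u$ and $P_v$ form a positive $uv$-walk of length at most $2d=\dist_{G'}(u,v)$. This walk is a shortest path of $G'$, and corresponds to a positive $uv$-path of length $d$ in $\hat G$. Therefore $uv$ is not an edge of $\hat G^{[-d]}$. For the last assertion, make every edge negative.
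\end{proof}

\section{Orderings of logarithmic load}\label{sec:order}

It remains to prove Theorem~\ref{thm:order}. Throughout this section $\F$ is a $\delta$-supported family on $X$.

We will construct sets $S_0,S_1,\dots$ of geometrically decreasing size, with $S_0$ piercing $\F$, and place the points of later sets earlier in the ordering. To pass from $S_i$ to $S_{i+1}$ we delete an independent set of a support, as in Kirkpatrick's hierarchy of triangulations \cite{Kirk}. Deletion alone is not enough, because the members that have just ceased to be pierced may have a common point and many different minima. We repair this by inserting new points, and the main task is to show that we can insert fewer points than we have deleted.

We need the $\varepsilon$-net theorem. Recall that the \emph{VC-dimension} of a family is the largest size of a set $P$ each subset of which is the intersection of $P$ with some member.

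\begin{theorem}[Haussler and Welzl \cite{HW}]\label{thm:HW}
Consider a family of VC-dimension at most $v\ge1$ on a finite set $X$. Let $w\colon X\to\mathbb{R}_{\ge0}$ satisfy $w(X)>0$, and let $0<\varepsilon\le1/2$. Then the members $D$ with $w(D)\ge\varepsilon w(X)$ can be pierced by $O((v/\varepsilon)\log(v/\varepsilon))$ points.
\end{theorem}

The argument for the next lemma is due to Pyrga and Ray \cite{PR}. We include it in order to have the weighted form and the dependence on $\delta$.

\begin{lemma}\label{lem:net}
There is $\kappa\ge1$, with $\kappa=O(\delta^2\log\delta)$, such that for every $w\colon X\to\mathbb{R}_{\ge0}$ the members $D\in\F$ with $w(D)\ge1$ can be pierced by at most $\kappa\, w(X)$ points.
\end{lemma}

\begin{proof}
If every pair in $P$ is the intersection of $P$ with a member of $\F$, then a support on $P$ is complete, and so $|P|\le2\delta+1$. Hence $\F$ has VC-dimension at most $2\delta+1$.

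For $i\ge0$, let $\F_i=\{D\in\F\mid 2^i\le w(D)<2^{i+1}\}$. Let $\mathcal{A}$ be a maximal subfamily of $\F_i$ in which any two members have an intersection of weight at most $2^i/(2\delta)$, and let $H$ be a support on $\mathcal{A}$. A point that lies in $j$ members of $\mathcal{A}$ lies in $A\cap A'$ for at least $j-1$ edges $AA'$ of $H$. Therefore
$$2^i|\mathcal{A}|\le\sum_{A\in\mathcal{A}}w(A)\le w(X)+\sum_{AA'\in E(H)}w(A\cap A')\le w(X)+2^{i-1}|\mathcal{A}|,$$
which gives $|\mathcal{A}|\le2^{1-i}w(X)$.

By maximality, for each $D\in\F_i$ there is $A\in\mathcal{A}$ (possibly $D$ itself) with $w(D\cap A)>2^i/(2\delta)>w(A)/(4\delta)$. For each $A\in\mathcal{A}$, apply Theorem~\ref{thm:HW} with $\varepsilon=1/(4\delta)$ to the function that equals $w$ on $A$ and vanishes elsewhere. This gives $O(\delta^2\log\delta)$ points for each $A$, and together these points pierce $\F_i$. Summing over $i$ proves the lemma.
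\end{proof}

The following lemma supplies the points that we will insert.

\begin{lemma}\label{lem:insert}
Let $S\subseteq X$, and let $s\ge4\delta$ be an integer. There is a set $Q\subseteq X$ with $|Q|\le8\delta\kappa|S|/s$ such that, for every $x\in X$,
$$\bigl|\{p\in S\mid \text{some $D\in\F$ satisfies $x\in D$, $D\cap S=\{p\}$ and $D\cap Q=\varnothing$}\}\bigr|<s.$$
\end{lemma}

\begin{proof}
A \emph{fan} $\sigma$ consists of a point $q_\sigma$, called its centre, and $s$ members of $\F$ containing $q_\sigma$, such that each of these members has exactly one point in $S$, and these $s$ points of $S$ are distinct. Since $s\ge2$, we have $q_\sigma\notin S$. It is enough to find a set $Q$ of the required size that meets at least one member of every fan. We may assume that a fan exists.

Let $a(x,\sigma)$ be the proportion of the $s$ members of $\sigma$ that contain $x$. Consider the linear program that minimises $w(X)$ over all $w\colon X\to\mathbb{R}_{\ge0}$ with
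\begin{equation}\label{eq:primal}
\sum_{x\in X}a(x,\sigma)\,w(x)\ge1\qquad\text{for every fan }\sigma.
\end{equation}
The constant function 1 is feasible. Let $w$ be an optimal solution, and let $Y=w(X)$. By duality, there are numbers $y_\sigma\ge0$ with sum $Y$ such that
\begin{equation}\label{eq:dual}
\sum_\sigma a(x,\sigma)\,y_\sigma\le1\qquad\text{for every }x\in X.
\end{equation}
Taking $x=q_\sigma$ shows that $y_\sigma\le1$.

To bound $Y$, select each fan $\sigma$ independently with probability $y_\sigma/2$, and let $R$ be the set of centres of the selected fans. Consider the pairs $(\sigma,D)$ in which $\sigma$ is selected and $D$ is a member of $\sigma$. Call such a pair \emph{clean} if there is no selected fan $\sigma'\ne\sigma$ with $q_{\sigma'}\in D$.

\begin{claim}\label{claim:many}
The expected number of clean pairs is at least $sY/4$.
\end{claim}

\noindent\emph{Proof.} The expected number of pairs is $sY/2$. Exactly $s\cdot a(q_{\sigma'},\sigma)$ members of $\sigma$ contain $q_{\sigma'}$. Hence, by independence and \eqref{eq:dual}, the expected number of pairs that are not clean is at most
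$$\sum_{\sigma'}\frac{y_{\sigma'}}2\sum_{\sigma\ne\sigma'}\frac{y_\sigma}2\,s\,a(q_{\sigma'},\sigma)\le\frac s4\sum_{\sigma'}y_{\sigma'}=\frac{sY}4.$$
The claim follows. \hfill$\Diamond$

\begin{claim}\label{claim:few}
There are always at most $\delta(|S|+|R|)$ clean pairs.
\end{claim}

\noindent\emph{Proof.} Take a support on $S\cup R$. If $(\sigma,D)$ is clean and $D\cap S=\{p\}$, then $D\cap(S\cup R)=\{p,q_\sigma\}$, and so $pq_\sigma$ is an edge of the support. This edge determines the pair. Indeed, $q_\sigma$ is its end outside $S$; no other selected fan has centre $q_\sigma$, as the pair is clean; and $D$ is the only member of $\sigma$ that contains $p$. The support has at most $\delta(|S|+|R|)$ edges. \hfill$\Diamond$

\medskip
The expectation of $|R|$ is at most $Y/2$. Thus Claims~\ref{claim:many} and~\ref{claim:few} give $sY/4\le\delta|S|+\delta Y/2$, and so
$$Y\le\frac{4\delta|S|}{s-2\delta}\le\frac{8\delta|S|}s.$$
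The left-hand side of \eqref{eq:primal} is the average of $w(D)$ over the members $D$ of $\sigma$. Hence every fan has a member of weight at least 1. By Lemma~\ref{lem:net}, all such members can be pierced by a set $Q$ of at most $\kappa Y$ points.
\end{proof}

From now on we fix
$$\gamma=\frac1{4\delta+2}\qquad\text{and}\qquad s=\lceil8\delta\kappa/\gamma\rceil=O(\delta^4\log\delta).$$

\begin{lemma}\label{lem:step}
For every $S\subseteq X$ there is $S'\subseteq X$ with $|S'|\le(1-\gamma)|S|$ such that, for every $x\in X$, fewer than $s$ points of $S$ lie in some member of $\F$ that contains $x$ and is disjoint from $S'$.
\end{lemma}

\begin{proof}
A support on $S$ is $2\delta$-degenerate, and so it has an independent set $I$ with $|I|\ge|S|/(2\delta+1)=2\gamma|S|$. Let $Q$ be given by Lemma~\ref{lem:insert}. By the choice of $s$ we have $|Q|\le\gamma|S|$. Hence $S'=(S\setminus I)\cup Q$ has at most $(1-\gamma)|S|$ points.

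A member of $\F$ with two or more points in $S$ contains both ends of an edge of the support, and therefore meets $S\setminus I$. So a member that meets $S$ and is disjoint from $S'$ has exactly one point in $S$, and none in $Q$. The conclusion now follows from the choice of $Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Let $S_0$ be a set of at most $n$ points that pierces $\F$. For $i\ge0$, let $S_{i+1}$ be obtained by applying Lemma~\ref{lem:step} to $S_i$. For $r=\lfloor\gamma^{-1}\ln n\rfloor+1$ we have $|S_r|\le e^{-\gamma r}n<1$, so $S_i$ is empty for all $i\ge r$. Define the \emph{level} of a point as the largest $i$ for which it belongs to $S_i$, or as $-1$ if there is no such $i$. Let $L$ order $X$ by decreasing level, with ties broken arbitrarily.

Fix $x\in X$. Let $D\in\F$ contain $x$, and let $i$ be the level of $\mu(D)$. Since $D$ meets $S_0$, we have $0\le i<r$ and $\mu(D)\in S_i$. All points of $S_{i+1}$ precede $\mu(D)$ in $L$, so $D$ is disjoint from $S_{i+1}$. By Lemma~\ref{lem:step}, for each $i$ this leaves fewer than $s$ possibilities for $\mu(D)$. Therefore
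$$|M[x]|\le rs=O(\delta^5\log\delta\cdot\log n),$$
as required.
\end{proof}

\section{Concluding remarks: segments and graphs of bounded degree}\label{sec:remarks}

Let $J_k$ be the complete $k$-partite graph with parts of size $k$. A set that induces a disjoint union of cliques in $J_k$ is a clique or lies within one part, so it has at most $k$ vertices. Hence $\chis(J_k)=k$. Since $J_k$ is the intersection graph of $k^2$ segments, with $k$ segments in each of $k$ directions, $n$ convex sets in the plane can require $\sqrt n$ colours. Thus Theorems~\ref{thm:fat} and~\ref{thm:pseudo} do not extend to arbitrary convex sets.

The same graph shows that excluding a topological minor is not enough in Theorem~\ref{thm:power}. Replace each vertex of $J_k$ by a complete binary tree of depth $h=\lceil2\log_2k\rceil$. For each edge of $J_k$, join two previously unused leaves of the corresponding trees. The resulting graph $G$ has maximum degree at most 3 and $n<4k^4$ vertices, and the roots induce $J_k$ in $G^{2h+1}$. Therefore $\chis(G^{2h+1})>(n/4)^{1/4}$.

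We have not tried to optimise the constants, and it would be interesting to know the correct growth of $c_t$. Our bounds are tight as functions of $n$ when $d$ is unrestricted. They do not address the problem from \cite{NOPZ} of determining the largest subchromatic number of the square of a planar graph.

\end{document}
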